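\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nt}[1]{\mathsf{#1}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\EFO}{\exists\mathsf{FO}}
\newcommand{\EPFO}{\exists^{+}\mathsf{FO}}
\newcommand{\AFO}{\forall\mathsf{FO}}
\newcommand{\EXP}[1]{#1\text{-}\mathsf{EXPTIME}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\val}{\mathrm{val}}
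\newcommand{\dec}[2]{[#1=#2-1]\,}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{Which First-Order Theories Have a Grammar?\\
\large Preservation and Axiomatizability by Higher-Order Schemes with Binders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Mathur describe first-order theories by higher-order recursion schemes and obtain logics for the exponential-time classes on finite ordered models.
Their schemes have a fixed stock of variable names, so without an order they cannot even define parity.
We let schemes bind variables in the usual way, and determine exactly what they then define.
The characterizations hold over all models, finite or infinite, for every finite signature, and use no order.

For every $k\geq1$, a class of models is a disjunction of existential sentences generated at order $k$ if and only if it is a recursively enumerable disjunction of such sentences and its finite members can be recognized in $\EXP{k}$.
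The same holds for existential positive sentences.
In particular, higher-order Datalog of order $k+1$, without negation, inequality or order, expresses exactly the homomorphism-preserved queries in $\EXP{k}$.
This gives a homomorphism preservation theorem in the finite for higher-order fixed-point logic at every order above the first, where it is known to fail.
With unrestricted quantifiers the condition on finite models disappears: every recursively axiomatizable theory has a set of axioms, in its own signature, generated by a scheme of order one.
Finally, for the original schemes of Jin and Mathur, a ground quantifier-free theory has a presentation if and only if it is recursively axiomatizable and its finite models can be recognized in elementary time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many first-order theories have no finite set of axioms, and it is an old question which other finite descriptions are available.
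The classical answers come with conditions.
The finite axiomatizations of Kleene and of Craig and Vaught use additional predicates~\cite{Kleene,CraigVaught}.
Vaught's axiomatization by a schema requires the theory to support some coding~\cite{Vaught,Visser}.
Descriptive complexity asks a related question about finite models, and its answers often assume a linear order.

Mathur, Mestel and Viswanathan~\cite{MMV} describe a theory by a tree automaton that accepts its sentences.
Jin and Mathur~\cite{JM} replace the automaton by a higher-order recursion scheme $G$, and read $G$ as the disjunction $\bigvee G$ or the conjunction $\bigwedge G$ of the sentences it generates.
They prove that disjunctions of existential sentences generated at order $k$ capture $\EXP{k}$ on finite ordered models.
They leave two directions open: expressive power without an order, and the effect on satisfiability of generating shared terms.
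We take up the first.

In~\cite{JM}, a variable is a terminal symbol drawn from a fixed finite set, and substitution may capture it.
Every presentation therefore lies in finite-variable infinitary logic.
We make one change: quantifiers are genuine binders, and bound variables can be passed to nonterminals.
A finite scheme can then generate sentences with arbitrarily many variables.

\begin{example}[Remembering bound variables]\label{ex:colour}
  For a parameter $X$ denoting a predicate, let $X+x$ denote that predicate extended by $x$, and let $\emptyset$ denote the empty predicate.
  Both are given by ordinary rules in Section~\ref{sec:logic}.
  Consider the scheme
  \begin{align*}
    S&\to \nt{Col}\,\emptyset\,\emptyset\,\emptyset,\\
    \nt{Col}\,X\,Y\,Z&\to\exists x.\ \nt{Col}\,(X+x)\,Y\,Z\land\nt{Col}\,X\,(Y+x)\,Z\land\nt{Col}\,X\,Y\,(Z+x),\\
    \nt{Col}\,X\,Y\,Z&\to\exists x\exists y.\ E(x,y)\land U\,x\land U\,y\qquad(U\in\{X,Y,Z\}).
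  \end{align*}
  A quantifier selects a vertex, and a conjunction tries all three colours for it.
  A finite graph satisfies $\bigvee G$ if and only if it is not $3$-colourable.
  This query is outside finite-variable infinitary logic~\cite{Dawar}.
\end{example}

Two conditions are clearly necessary for a class of models to be defined by a scheme.
The class must be given by a recursively enumerable (r.e.) set of sentences of the right form, and its finite members must respect the complexity of model checking.
We show that nothing else is required.

\para{Our contributions}
Let $k\geq1$, and let the signature be finite.
\begin{enumerate}
  \item \textbf{Existential and existential positive sentences.}
  In either fragment, a class of arbitrary models is defined by some $\bigvee G$ of order at most $k$ exactly when it is an r.e.\ disjunction of sentences of the fragment and its finite part is in $\EXP{k}$ (Theorem~\ref{thm:main}).
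  The dual statement characterizes the universal theories generated at each order (Corollary~\ref{cor:universal}).

  \item \textbf{Preservation in the finite.}
  On unordered finite models, the two fragments capture the queries in $\EXP{k}$ that are preserved under extensions and under homomorphisms, respectively (Corollary~\ref{cor:finite}).
  This determines the expressive power of positive higher-order Datalog on unordered databases (Corollary~\ref{cor:datalog}).
  For example, the complement of every constraint satisfaction problem in $\mathsf{NP}$ is defined by a second-order Datalog program.

  \item \textbf{Arbitrary theories.}
  A first-order theory is axiomatized by a scheme if and only if it is recursively axiomatizable.
  Order one suffices and order zero does not (Theorem~\ref{thm:fo}).
  The signature is not enlarged, and the theory may have any finite models.

  \item \textbf{Ground theories.}
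  Ground sentences need no binders, so our results also apply to the schemes of~\cite{JM} as originally defined.
  We characterize the ground quantifier-free theories that they present (Theorem~\ref{thm:ground}).
\end{enumerate}
The first three results concern schemes with binders.
We do not characterize the quantified fragments of~\cite{JM} under their fixed-name convention.

\para{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:logic} fix notation and define the logic.
Section~\ref{sec:mc} states the upper bound, Section~\ref{sec:dc} proves the characterization of the existential fragments, and Section~\ref{sec:ax} treats axiomatizability.
The appendices contain the proof of the upper bound and the machine simulation.

\section{Preliminaries}\label{sec:prelim}

\para{Models and fragments}
We fix a finite signature $\sigma$ of function symbols and positive-arity relation symbols.
Constants are function symbols of arity zero.
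Models are nonempty and may have any cardinality.
Formulae may use equality and are in negation normal form.
We write $\FO$ for all formulae, $\EFO$ for those without $\forall$, and $\AFO$ for those without $\exists$.
The fragment $\EPFO$ consists of the $\EFO$ formulae without negation.

A class $Q$ of models is an \emph{effective $\bL$-union} if there is an r.e.\ set $\Phi$ of sentences of $\bL$ such that $Q$ consists of the models satisfying some $\varphi\in\Phi$.
We write $Q_{\mathrm{fin}}$ for the class of finite members of $Q$.
For a relational structure $\cC$, we write $\cC[A]$ for the substructure induced on $A$.
An \emph{image} of $\cC$ is any structure onto which $\cC$ has a surjective homomorphism.

\para{Complexity}
Put $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$.
A class of finite structures is in $\EXP{k}$ if membership is decidable in time $\exp_k(n^{O(1)})$, where $n$ is the size of the universe.
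It is decidable in \emph{elementary time} if this holds for some $k$.

\section{Logic}\label{sec:logic}

\subsection{Schemes with binders}

There is a type $\iota$ of individuals, and there are \emph{predicate types} $\pi::=o\mid\iota\to\pi\mid\pi\to\pi$.
Their order is given by
\[
  \ord(o)=0,\qquad \ord(\iota\to\pi)=\ord(\pi),\qquad \ord(\pi\to\pi')=\max\{\ord(\pi)+1,\ord(\pi')\}.
\]
Individual arguments do not raise the order, since they play the role of the variable names of~\cite{JM}.

\emph{Expressions} are the well-typed applications $E::=u\mid F\mid E\,t\mid E\,E$.
Here $u$ is a predicate variable, $F$ is a nonterminal, and $t$ is a $\sigma$-term.
\emph{Bodies} are given by
\[
  B::=\lambda\mid\top\mid\bot\mid E\mid B\land B\mid B\lor B\mid\exists x.\,B\mid\forall x.\,B,
\]
where $\lambda$ is a literal and $E$ has type $o$.
We identify bodies up to renaming of bound variables, and substitution avoids capture.

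\begin{definition}[Scheme]
  A \emph{scheme} $G$ consists of finitely many nonterminals of predicate types, a start nonterminal $S:o$, and finitely many rules $F\,u_1\cdots u_r\to B$.
  In a rule, the left-hand side has type $o$, and the $u_i$ are distinct individual or predicate variables that include all free variables of $B$.
  The \emph{order} of $G$ is the largest order of a nonterminal.
  It is an \emph{$\bL$-scheme} if its bodies use only the literals, connectives and quantifiers of $\bL$.
\end{definition}

For bodies without predicate variables, the generation relation $B\Downarrow\varphi$ is the least relation with the following properties.
\begin{itemize}
  \item Literals, $\top$ and $\bot$ generate themselves.
  \item If $B\Downarrow\varphi$ and $B'\Downarrow\varphi'$, then $B\circ B'\Downarrow\varphi\circ\varphi'$ for $\circ\in\{\land,\lor\}$.
  \item If $B\Downarrow\varphi$, then $\exists x.B\Downarrow\exists x.\varphi$ and $\forall x.B\Downarrow\forall x.\varphi$.
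  \item If $F\,\bar u\to B$ is a rule and $B[\bar a/\bar u]\Downarrow\varphi$, then $F\,\bar a\Downarrow\varphi$.
\end{itemize}
The language $\cL(G)=\{\varphi:S\Downarrow\varphi\}$ is an r.e.\ set of sentences.
As in~\cite{JM}, a model satisfies $\bigvee G$ if it satisfies some member of $\cL(G)$, and $\bigwedge G$ if it satisfies all of them.

\subsection{Basic properties}

Rules never inspect terms.
Induction on derivations therefore gives the \emph{substitution property}: $B[t/x]$ generates exactly the formulae $\varphi[t/x]$ with $B\Downarrow\varphi$.

The \emph{dual} of a scheme is obtained by negating its literals and exchanging $\top$ with $\bot$, $\land$ with $\lor$, and $\exists$ with $\forall$.
It has the same order, and generates the negation normal forms of the negated sentences.

A scheme is \emph{Horn} if its bodies use only literals, $\top$, expressions, $\land$ and $\exists$.
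Fix a model $\cM$ and use its elements as constants.
Call a closed body \emph{true} if it generates some sentence that holds in $\cM$.
By the substitution property, truth for a Horn scheme is the least predicate satisfying these clauses:
\begin{itemize}
  \item $\top$ and the literals that hold in $\cM$ are true;
  \item $B\land B'$ is true if both conjuncts are;
  \item $\exists x.B$ is true if $B[a/x]$ is true for some element $a$;
  \item $F\,\bar a$ is true if $B[\bar a/\bar u]$ is true for some rule $F\,\bar u\to B$.
\end{itemize}
A \emph{proof} is a finite tree built from these clauses.
For a closed expression $X:\iota^r\to o$, we put $\sem X=\{\bar a:X\,\bar a\text{ is true}\}$.

For each arity we use a nonterminal $\emptyset$ without rules, and a nonterminal of order one with the two rules
\[
  \nt{Add}\,X\,\bar a\,\bar x\ \to\ X\,\bar x\ \mid\ \textstyle\bigwedge_i x_i=a_i .
\]
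We write $X+\bar a$ for $\nt{Add}\,X\,\bar a$, so that $\sem{X+\bar a}=\sem X\cup\{\bar a\}$.

\section{Model checking}\label{sec:mc}

Binders do not increase the data complexity of the existential fragment.

\begin{theorem}\label{thm:mc}
  If $G$ is an $\EFO$-scheme of order at most $k$, then the class of finite models of $\bigvee G$ is in $\EXP{k}$.
\end{theorem}

The proof evaluates the scheme in a finite monotone model, and is given in Appendix~\ref{app:mc}.
For unrestricted $\FO$ there is no such bound: Theorem~\ref{thm:fo} shows that model checking can be undecidable for a fixed scheme of order one.

\section{Descriptive complexity}\label{sec:dc}

A machine simulation needs an order and both the positive and the negative facts of its input.
An existential positive scheme is given no order, and can verify neither an inequality nor a negative fact.
We let the scheme ask an opponent for this information, using a conjunction over all possible answers.
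Truthful answers make the scheme sound.
False answers either can be refuted by a positive fact or describe a homomorphic image of the input.

\subsection{Tables}

Let $\rho$ be a finite relational signature.
A \emph{table} is a tuple of arguments
\[
  T=\bigl(f,\ l,\ N,\ (P_R^0,P_R^1)_{R\in\rho}\bigr),
\]
where $f,l:\iota$, $N:\iota\to\iota\to o$, and $P_R^0,P_R^1$ are predicates on individuals with the arity of $R$.
A closed table \emph{lists} $d_1,\ldots,d_n$ if these elements are distinct, $f=d_1$, $l=d_n$, and $\sem N=\{(d_i,d_{i+1}):i<n\}$.

Let $T$ list $d_1,\ldots,d_n$, and let $\cC$ be a $\rho$-structure on $\{1,\ldots,n\}$.
We call $T$ \emph{sound for} $\cC$ if, whenever $P_R^b\,d_{i_1}\cdots d_{i_r}$ is true, the atom $R(i_1,\ldots,i_r)$ has truth value $b$ in $\cC$.
It is \emph{exact for} $\cC$ if the converse also holds.

We use three operations on tables.
\begin{itemize}
  \item $T_a$ is the table with $f=l=a$ and all predicates equal to $\emptyset$.
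  \item $T[a]$ replaces $l$ by $a$ and $N$ by $N+(l,a)$.
  \item $T[R,\bar d,b]$ replaces $P_R^b$ by $P_R^b+\bar d$.
\end{itemize}

\begin{lemma}[Simulation]\label{lem:run}
  Let $k\geq1$, and let $\cK\in\EXP{k}$ be a set of $\rho$-structures with universes of the form $\{1,\ldots,n\}$.
  There is a set of Horn rules of order at most $k$, whose only literals are equalities between variables, with a nonterminal $\nt{Run}$ such that the following hold in every model.
  \begin{enumerate}
    \item If $T$ is sound for $\cC$ and $\nt{Run}\,T$ is true, then $\cC\in\cK$.
    \item If $T$ is exact for $\cC$ and $\cC\in\cK$, then $\nt{Run}\,T$ is true.
  \end{enumerate}
\end{lemma}

The proof uses higher-order counters in the style of~\cite{Jones,CNR,JM}, and is given in Appendix~\ref{app:run}.

\subsection{Certifying a substructure}

Associate with each $R\in\rho$ a $\sigma$-literal $\lambda_R(\bar x)$.
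For a $\sigma$-model $\cM$, let $\cM^\rho$ be the $\rho$-structure on the same universe in which $R$ is defined by $\lambda_R$.

\begin{lemma}[Certification]\label{lem:game}
  Let $k\geq1$, and let $\cK\in\EXP{k}$ be a class of finite $\rho$-structures closed under isomorphism.
  There is a Horn scheme $G$ of order at most $k$, whose literals are equalities and instances of the $\lambda_R$, such that the following hold for every model $\cM$.
  \begin{enumerate}
    \item If $\cM\vDash\bigvee G$, then some finite induced substructure of $\cM^\rho$ belongs to $\cK$.
    \item If there is a finite nonempty set $A$ such that every image of $\cM^\rho[A]$ belongs to $\cK$, then $\cM\vDash\bigvee G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A \emph{state} consists of a table $T$ and a predicate $H:\iota\to\iota\to o$.
  The latter records the listed element that represents each element selected so far.
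  We add the following rules to those of Lemma~\ref{lem:run}, with one copy of \eqref{r:query} and \eqref{r:refute} for each $R\in\rho$.
  \begin{align}
    S&\to\exists a.\ \nt{Play}\,T_a\,(\emptyset+(a,a)),\notag\\
    \nt{Play}\,T\,H&\to\exists a.\ \nt{Ask}\,T\,H\,a\,f,\label{r:pick}\\
    \nt{Ask}\,T\,H\,a\,d&\to\nt{Play}\,T\,(H+(a,d))\land\nt{Next}\,T\,H\,a\,d,\label{r:ask}\\
    \nt{Next}\,T\,H\,a\,d&\to\exists e.\ N\,d\,e\land\nt{Ask}\,T\,H\,a\,e,\label{r:step}\\
    \nt{Next}\,T\,H\,a\,d&\to d=l\land\nt{Play}\,T[a]\,(H+(a,a)),\label{r:new}\\
    \nt{Play}\,T\,H&\to\exists\bar d.\ \nt{Play}\,T[R,\bar d,0]\,H\land\nt{Play}\,T[R,\bar d,1]\,H,\label{r:query}\\
    \nt{Play}\,T\,H&\to\exists\bar a\exists\bar d.\ \lambda_R(\bar a)\land\textstyle\bigwedge_i H\,a_i\,d_i\land P_R^0\,\bar d,\label{r:refute}\\
    \nt{Play}\,T\,H&\to\nt{Run}\,T.\label{r:run}
  \end{align}
  The new nonterminals have order at most one.

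  Suppose that $T$ lists $d_1,\ldots,d_n$.
  At $d=d_i$ with $i<n$, a proof of $\nt{Next}\,T\,H\,a\,d$ must use \eqref{r:step} with $e=d_{i+1}$.
  At $d=d_n$, it must use \eqref{r:new}.
  Together with \eqref{r:ask}, this shows that $\nt{Ask}\,T\,H\,a\,f$ is true if and only if all of the calls
  \begin{equation}\label{eq:answers}
    \nt{Play}\,T\,(H+(a,d_i))\quad(1\leq i\leq n),\qquad \nt{Play}\,T[a]\,(H+(a,a))
  \end{equation}
  are true.
  Moreover, each of its proofs contains proofs of all these calls.

  \para{First claim}
  Call a state \emph{honest} if $T$ lists some elements $d_1,\ldots,d_n$, the relation $\sem H$ is contained in the identity, and $\lambda_R(\bar a)$ has truth value $b$ in $\cM$ for every $\bar a\in\sem{P_R^b}$.
  Initial states are honest.
  If $\cM\vDash\bigvee G$, we can therefore choose a proof of least height among the proofs of $\nt{Play}\,T\,H$ for honest states.
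  Consider the rule at its root.

  It is not \eqref{r:pick}.
  If the witness $a$ equals $d_i$, then the $i$th call in \eqref{eq:answers} has an honest state, and if $a$ is not listed, then the last call does.
  Either case contradicts minimality.
  It is not \eqref{r:query}, since one of the two conjuncts has an honest state.
  It is not \eqref{r:refute}, since honesty would give $\bar a=\bar d$ and make $\lambda_R(\bar a)$ both true and false.
  Hence it is \eqref{r:run}.
  The table is sound for $\cM^\rho[\{d_1,\ldots,d_n\}]$, with $d_i$ identified with $i$.
  By Lemma~\ref{lem:run}, this substructure belongs to $\cK$.

  \para{Second claim}
  Fix $A$ as in the statement.
  Call a state \emph{regular} if there are sets $D\subseteq A'\subseteq A$ such that
  \begin{itemize}
    \item $T$ lists the elements of $D$;
    \item $\sem H$ is the graph of a map $h:A'\to D$ that is the identity on $D$;
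    \item for each $R$, the sets $\sem{P_R^0}$ and $\sem{P_R^1}$ are disjoint sets of tuples over $D$.
  \end{itemize}
  A pair $(R,\bar d)$ with $\bar d$ over $D$ is \emph{open} if $\bar d$ belongs to neither of these sets.
  We show that $\nt{Play}\,T\,H$ is true for every regular state.
  The induction is first on $|A\setminus A'|$ and then on the number of open pairs.

  If there is $a\in A\setminus A'$, apply \eqref{r:pick} with this witness.
  All states in \eqref{eq:answers} are regular, with $A'\cup\{a\}$ in place of $A'$.
  If $A'=A$ and some pair $(R,\bar d)$ is open, apply \eqref{r:query} to it.
  Both resulting states are regular and have fewer open pairs.

  In the remaining case, $T$ is exact for the structure $\cC$ on $D$ with relations $\sem{P_R^1}$, and $h$ maps $A$ onto $D$.
  If $h$ is not a homomorphism from $\cM^\rho[A]$ to $\cC$, a violated fact provides witnesses for \eqref{r:refute}.
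  Otherwise $\cC$ is an image of $\cM^\rho[A]$, so $\cC\in\cK$ and \eqref{r:run} applies.

  The initial state for any $a\in A$ is regular, so $S$ is true.
\end{proof}

\subsection{Results}

In an infinite model, the scheme must simulate an enumeration of sentences that has no time bound.
It obtains memory by applying the function symbols to elements already selected.
The opponent can limit this memory only by closing up the selected elements into a finite model.
The algorithm for finite models then applies.

\begin{theorem}\label{thm:main}
  Let $k\geq1$ and $\bL\in\{\EPFO,\EFO\}$.
  For a class $Q$ of $\sigma$-models, the following are equivalent.
  \begin{enumerate}
    \item $Q$ is the class of models of $\bigvee G$ for some $\bL$-scheme $G$ of order at most $k$.
    \item $Q$ is an effective $\bL$-union and $Q_{\mathrm{fin}}\in\EXP{k}$.
  \end{enumerate}
  When they hold, $G$ can be chosen to be Horn.
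\end{theorem}

\begin{proof}
  The first condition implies the second by Theorem~\ref{thm:mc}.
  For the converse, let $\Phi$ be an r.e.\ set of $\bL$-sentences whose disjunction defines $Q$.

  Let $\rho$ contain a symbol for each literal $R(\bar x)$ and each literal $g(\bar x)=y$, where $R$ and $g$ range over the relation and function symbols of $\sigma$.
  If $\bL=\EFO$, add symbols for the literals $\neg R(\bar x)$ and $x\neq y$.
  By naming subterms with existential variables, we can compute from each $\bL$-sentence $\varphi$ an existential positive $\rho$-sentence $\varphi^\flat$ such that
  \[
    \cM\vDash\varphi\iff\cM^\rho\vDash\varphi^\flat .
  \]
  Fix a machine that enumerates $\{\varphi^\flat:\varphi\in\Phi\}$.
  Let $\Phi_t$ be the set of sentences that it has completely written within $t$ steps.

  A $\rho$-structure is \emph{defective} if the relation for some $g(\bar x)=y$ is not the graph of a partial function.
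  When $\bL=\EFO$, it is also defective if the relation for some $\neg R(\bar x)$ is not the complement of that for $R(\bar x)$, or if the relation for $x\neq y$ is not inequality.
  Let $\cK$ consist of the finite $\rho$-structures $\cC$ that satisfy at least one of the following:
  \begin{enumerate}
    \item[(a)] $\cC$ is defective;
    \item[(b)] $\cC$ satisfies some sentence of $\Phi_{|\cC|}$;
    \item[(c)] $\cC=\cN^\rho$ for some $\cN\in Q_{\mathrm{fin}}$.
  \end{enumerate}
  The sentences in (b) have total length at most $|\cC|$, so they can be evaluated in exponential time.
  Thus $\cK\in\EXP{k}$.
  Let $G$ be given by Lemma~\ref{lem:game}; it is an $\bL$-scheme.

  Suppose that $\cM\vDash\bigvee G$.
  Then some induced substructure $\cC$ of $\cM^\rho$ belongs to $\cK$.
  It is not defective, so it satisfies (b) or (c).
  In either case $\cC\vDash\varphi^\flat$ for some $\varphi\in\Phi$.
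  This sentence is existential, so $\cM^\rho\vDash\varphi^\flat$ and $\cM\in Q$.

  Conversely, suppose that $\cM\vDash\varphi$ with $\varphi\in\Phi$, and choose $t\geq1$ with $\varphi^\flat\in\Phi_t$.
  Take a finite nonempty set $A_0$ such that $\cM^\rho[A_0]\vDash\varphi^\flat$, and put
  \[
    A_{i+1}=A_i\cup\{g^{\cM}(\bar a): g\text{ a function symbol},\ \bar a\text{ over }A_i\}.
  \]
  We show that every image $\cC$ of the finite structure $\cM^\rho[A_t]$ belongs to $\cK$.
  Lemma~\ref{lem:game} then gives $\cM\vDash\bigvee G$.

  Let $h$ be the surjective homomorphism onto $\cC$.
  Since $\varphi^\flat$ is existential positive, $\cC\vDash\varphi^\flat$.
  If $\cC$ is defective we have (a), and if $|\cC|\geq t$ we have (b).
  Otherwise the chain $h(A_0)\subseteq\cdots\subseteq h(A_t)$ has two equal consecutive members, say $D=h(A_i)=h(A_{i+1})$.
  The partial functions of $\cC$ are then defined on all tuples over $D$, and take values in $D$ there.
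  For $i\leq j<t$ and $\bar a$ over $A_j$, we have $h(g^{\cM}(\bar a))=g^{\cC}(h(\bar a))$.
  Induction on $j$ now shows that $h(A_t)=D$.
  So all functions of $\cC$ are total, and $\cC=\cN^\rho$ for a finite $\sigma$-model $\cN$.
  This model satisfies $\varphi$, so it belongs to $Q$ and (c) holds.
\end{proof}

\begin{corollary}[Preservation in the finite]\label{cor:finite}
  Let $k\geq1$, and let $Q$ be an isomorphism-closed class of finite models.
  \begin{enumerate}
    \item $Q$ is the class of finite models of $\bigvee G$ for an $\EPFO$-scheme $G$ of order at most $k$ if and only if $Q\in\EXP{k}$ and $Q$ is preserved under homomorphisms between finite models.
    \item The same holds for $\EFO$-schemes and preservation under finite extensions.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The conditions are necessary by Theorem~\ref{thm:mc} and the form of the generated sentences.
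  Conversely, take the existential closures of the positive diagrams, respectively the full diagrams, of the members of $Q$.
  They form an r.e.\ set.
  By preservation, the finite models of their disjunction are exactly the members of $Q$.
  Apply Theorem~\ref{thm:main}.
\end{proof}

Over a relational signature, a Horn $\EPFO$-scheme is a constant-free program of higher-order Datalog~\cite{CNR}.
To see this, move the existential quantifiers of each body to the front and read the rule as a clause.
Conversely, every such program can be read as a scheme.
Truth in our sense is truth in the least model of the program.
Our constructions have no arguments of type $o$, and for such types the order used in~\cite{CNR} is ours plus one.

\begin{corollary}[Higher-order Datalog]\label{cor:datalog}
  For every $k\geq1$, constant-free Datalog programs of order $k+1$, without negation or inequality, define on unordered finite relational structures exactly the homomorphism-preserved Boolean queries in $\EXP{k}$.
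\end{corollary}

\begin{proof}
  Such programs are preserved under homomorphisms, and they can be evaluated in $\EXP{k}$~\cite[Theorem~2]{CKNR}.
  The converse is Corollary~\ref{cor:finite}, with the scheme chosen to be Horn.
\end{proof}

Every sentence of $\mathsf{HO}^{k+1}(\mathsf{LFP})$, order-$(k+1)$ logic with least fixed points, defines a query in $\EXP{k}$~\cite{FM}.
Hence, for $k\geq1$, every such sentence that is preserved under homomorphisms on finite relational structures is equivalent there to a Datalog program of order $k+1$.
For $k=0$ this statement is false~\cite{DK}.
So the homomorphism preservation theorem for fixed-point logic fails at first order and holds at every higher order.

\section{Axiomatizability}\label{sec:ax}

A scheme $G$ \emph{axiomatizes} a theory if $\bigwedge G$ has the same models as the theory, finite and infinite.

\subsection{Universal and ground theories}

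Applying Theorem~\ref{thm:main} to the class of non-models, and passing to the dual scheme, gives the following.

\begin{corollary}\label{cor:universal}
  For $k\geq1$, a theory is axiomatized by a $\AFO$-scheme of order at most $k$ if and only if it has an r.e.\ set of universal axioms and its class of finite models is in $\EXP{k}$.
\end{corollary}

For example, every recursively axiomatizable universal theory of torsion-free groups has such a scheme of order one, since it has at most one finite model.

We now return to the schemes of~\cite{JM}, which we call \emph{ordinary}.
They are simply typed applicative grammars in which terms and formulae share one ground type.

\begin{theorem}\label{thm:ground}
  Suppose that $\sigma$ contains a constant.
  A theory is axiomatized by an ordinary scheme generating ground quantifier-free sentences if and only if it has an r.e.\ set of such axioms and its class of finite models is decidable in elementary time.
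  If that class is in $\EXP{k}$ with $k\geq1$, then an ordinary scheme of order $k+1$ suffices.
\end{theorem}

\begin{proof}
  The language of an ordinary scheme is r.e.
  For an ordinary scheme of order $k$ generating universal sentences, model checking $\bigwedge G$ is in $\EXP{k}$~\cite[Section~4]{JM}.
  This proves necessity.

  For sufficiency, let $Q$ be the class of non-models of the theory.
  Let $G$ be the Horn scheme of order at most $k$ that the proof of Theorem~\ref{thm:main} constructs for $Q$.
  Add a nonterminal $\nt{Ex}:(\iota\to o)\to o$ with a rule
  \[
    \nt{Ex}\,X\to\exists x_1\cdots\exists x_r.\ X\,g(x_1,\ldots,x_r)
  \]
  for each function symbol $g$ of arity $r\geq0$.
  Then eliminate the quantifiers from all rules, including these, from the inside out.
  To eliminate $\exists x.B$ with free variables $\bar u$, replace it by $\nt{Ex}\,(K\,\bar u)$, where $K$ is a new nonterminal with the rule $K\,\bar u\,x\to B$.
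  The resulting scheme $G'$ has order at most $k$ and generates ground quantifier-free sentences.

  In $G'$, a call $\nt{Ex}\,X$ is true if and only if $X\,t$ is true for some ground term $t$.
  One direction is by induction on $t$, and the other by induction on proofs.
  Let $\cM_0$ be the submodel of $\cM$ formed by the values of ground terms.
  Evaluating ground terms turns a proof for $G'$ in $\cM$ into a proof for $G$ in $\cM_0$.
  Choosing ground terms for the witnesses gives the converse.
  Since the axioms are ground,
  \[
    \cM\vDash\textstyle\bigvee G'\iff\cM_0\vDash\bigvee G\iff\cM_0\in Q\iff\cM\in Q .
  \]

  The dual of $G'$ therefore axiomatizes the theory.
  It has no binders, so identifying $\iota$ with $o$ makes it an ordinary scheme.
  Induction on types shows that this raises the order by at most one.
  No argument in $G'$ has type $o$, so every rewriting step of the ordinary scheme expands a call in formula position.
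  Its language is thus unchanged.
\end{proof}

\subsection{Unrestricted theories}

With both quantifiers, a scheme has unbounded memory in every model with at least two elements.
The reason is that $\forall\bar z.\,z_i=z_j$ holds in such a model only when $i=j$.
Universally quantified variables can therefore serve as distinct addresses, however small the model is.

\begin{theorem}\label{thm:fo}
  A first-order theory is axiomatized by a scheme if and only if it is recursively axiomatizable.
  In that case it is axiomatized by a scheme of order at most one.
  Order zero does not suffice in general.
\end{theorem}

\begin{proof}
  Necessity holds because $\cL(G)$ is r.e.
  By duality, it remains to find, for each effective $\FO$-union $Q$, a scheme $G$ of order at most one such that $\bigvee G$ defines $Q$.

  \para{One sentence for each length}
  Let $\rho$ have symbols for the atoms $R(\bar x)$, $g(\bar x)=y$ and $x=y$.
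  We call their instances with variables as arguments \emph{flat}.
  Every sentence is effectively equivalent to one of the form $\forall v_1\exists v_2\forall v_3\cdots\exists v_{2m}.\,\mu$, where $\mu$ is a Boolean combination of flat atoms.
  Fix a machine that enumerates such sentences, with disjunction defining $Q$.

  For even $n\geq2$, let $\mu_n$ be the matrix of the last sentence completed within $n/2$ steps, or $\bot$ if there is none.
  This sentence has at most $n$ variables, and is equivalent to
  \[
    \theta_n=\forall v_1\exists v_2\cdots\forall v_{n-1}\exists v_n.\ \mu_n .
  \]
  Each enumerated sentence is the last one for some $n$, so the disjunction of the $\theta_n$ defines $Q$.

  A $\rho$-structure on $\{1,\ldots,n\}$ is a truth assignment to the flat atoms in $v_1,\ldots,v_n$.
  Let $\cK$ be the set of such structures for which $n$ is even and the assignment satisfies $\mu_n$.
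  This set is decidable in polynomial time.
  Let $\nt{Run}$ be given by Lemma~\ref{lem:run} with $k=1$.

  \para{The scheme}
  The predicate $V:\iota\to\iota\to o$ below pairs each address $z_i$ with the variable $v_i$.
  The nonterminals $\nt{Odd}$, $\nt{Even}$ and $\nt{Tree}$ also carry two individual parameters $s,s'$, which we omit.
  \begin{align*}
    S&\to(\exists y\exists y'.\,y\neq y')\land\forall s\forall s'\forall z\forall v.\ \nt{Odd}\,T_z\,(\emptyset+(z,v)),\\
    \nt{Odd}\,T\,V&\to\forall z\exists v.\ \nt{Even}\,T[z]\,(V+(z,v)),\\
    \nt{Even}\,T\,V&\to\forall z\forall v.\ \nt{Odd}\,T[z]\,(V+(z,v))\ \mid\ \nt{Tree}\,T\,V,\\
    \nt{Tree}\,T\,V&\to s\neq s'\ \mid\ s=s'\lor\nt{Run}\,T,\\
    \nt{Tree}\,T\,V&\to\exists\bar d\exists\bar u.\ \textstyle\bigwedge_i V\,d_i\,u_i
      \land\bigl((s=s'\land\lambda_R(\bar u))\lor\nt{Tree}\,T[R,\bar d,0]\,V\bigr)\\
      &\hspace{37mm}\land\bigl((s=s'\land\neg\lambda_R(\bar u))\lor\nt{Tree}\,T[R,\bar d,1]\,V\bigr).
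  \end{align*}
  There is one copy of the last rule for each $R\in\rho$.
  The scheme has order one.
  Every generated sentence has the form
  \begin{equation}\label{eq:shape}
    (\exists y\exists y'.\,y\neq y')\land\forall s\forall s'\,\forall z_1\forall v_1\,\forall z_2\exists v_2\cdots\forall z_n\exists v_n.\ \psi ,
  \end{equation}
  where $n$ is even and $\psi$ is generated by a call of $\nt{Tree}$.

  In that call, $V\,d\,u$ generates exactly the formulae $d=z_j\land u=v_j$ for $1\leq j\leq n$.
  We can therefore eliminate the quantifiers $\exists\bar d\exists\bar u$ by substitution.
  Up to logical equivalence, $\psi$ is then described by a finite binary decision tree.
  Each inner node tests a flat atom $\lambda_R(v_{j_1},\ldots,v_{j_r})$.
  Its child $b$ adds $(z_{j_1},\ldots,z_{j_r})$ to $P_R^b$.
  A leaf is \emph{rejecting} if it generates $s\neq s'$.
  Otherwise it is an \emph{accepting} leaf $e$, and generates $s=s'\lor\chi_e(\bar z)$, where $\nt{Run}\,T_e\Downarrow\chi_e$ and $T_e$ is the table built along its branch.
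  By the substitution property, every tree labelled in this way arises from a derivation.

  \para{Meaning of a generated sentence}
  Let $\alpha(\bar v)$ say that the branch selected by the truth values of the tested atoms ends in an accepting leaf.
  When $s=s'$, the formula $\psi$ is equivalent to $\alpha(\bar v)$, which does not mention $\bar z$.
  When $s\neq s'$, it is equivalent to $\bigwedge_e\chi_e(\bar z)$, which does not mention $\bar v$.
  In a model with at least two elements, \eqref{eq:shape} is therefore equivalent to
  \begin{equation}\label{eq:split}
    \bigl(\forall v_1\exists v_2\cdots\exists v_n.\ \alpha\bigr)\ \land\ \textstyle\bigwedge_e\forall\bar z.\ \chi_e .
  \end{equation}

  Each $\chi_e$ is built from $\top$ and equalities between variables using $\land$ and $\exists$.
  It is thus equivalent to a conjunction of equalities among $z_1,\ldots,z_n$.
  In a model with at least two elements, $\forall\bar z.\,\chi_e$ holds if and only if all these equalities are trivial.
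  This is the case if and only if $\chi_e(1,\ldots,n)$ holds in the set $\bN$.
  Under this assignment, $T_e$ lists $1,\ldots,n$, so we can apply Lemma~\ref{lem:run} in $\bN$.

  \para{Correctness}
  Suppose that $\cM$ satisfies \eqref{eq:shape}, and hence \eqref{eq:split}.
  Let $\bar v$ satisfy $\alpha$ in $\cM$, and let $e$ be the selected leaf.
  Let $\cC$ be the truth assignment that $\bar v$ induces on flat atoms.
  The table $T_e$ is sound for $\cC$, and $\chi_e(1,\ldots,n)$ holds.
  Lemma~\ref{lem:run} gives $\cC\in\cK$, so $\bar v$ satisfies $\mu_n$.
  Thus $\alpha$ implies $\mu_n$ in $\cM$, and $\cM\vDash\theta_n$.

  Conversely, suppose that $\cM\vDash\theta_n$ and that $\cM$ has at least two elements.
  Choose a tree that tests every flat atom in $v_1,\ldots,v_n$ exactly once on each branch.
  The table at each leaf $e$ is then exact for a structure $\cC_e$.
  Make $e$ accepting exactly when $\cC_e\in\cK$.
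  For these leaves, Lemma~\ref{lem:run} and the substitution property provide $\chi_e$ such that $\chi_e(1,\ldots,n)$ holds.
  Now $\alpha$ is equivalent to $\mu_n$, so \eqref{eq:split} holds in $\cM$.

  The scheme thus defines the members of $Q$ with at least two elements.
  There are finitely many one-element models up to isomorphism.
  For each one in $Q$, add a rule for $S$ whose body is a sentence characterizing it.

  \para{Order zero}
  Let $G$ have order zero and let $\cM$ be finite.
  Every nonterminal $F$ has a type $\iota^r\to o$.
  Associate with it the set of relations on $\cM$ defined by the formulae generated from $F\,\bar x$.
  These sets form the least solution of a computable monotone system over a finite lattice.
  So it is decidable whether $\cM\vDash\bigwedge G$.
  However, for an undecidable r.e.\ set $W\subseteq\bN$, the r.e.\ theory that excludes every cardinality in $W$ has an undecidable class of finite models.
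\end{proof}

\section{Related work}\label{sec:related}

\para{Generated theories}
The two readings of a scheme, and the aim of relating its order to exponential time, come from Jin and Mathur~\cite{JM}, who build on~\cite{MMV}.
Their capturing theorems assume an order, and their finite-variable bound shows that this assumption cannot simply be dropped.
Treating variables as bound, as we do, is standard for trees generated by higher-order terms; see Clairambault and Murawski~\cite{CM}.

\para{Higher-order Datalog}
Charalambidis, Nomikos and Rondogiannis~\cite{CNR} prove that Datalog of order $k+1$ captures $\EXP{k}$ on ordered databases.
They use the counters of Jones~\cite{Jones}, and Appendix~\ref{app:run} is a variant of that construction.
Later work removes the order assumption by adding negation, both for time~\cite{CKNR} and for space~\cite{CKR}.
To our knowledge, the power of the negation-free language on unordered databases had not been determined.

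\para{Homomorphism-closed queries}
Rudolph and Thomazo~\cite{RT} show that existential rules express all r.e.\ homomorphism-closed queries.
Bourgaux et al.~\cite{BCKRT} capture the decidable ones by rules with a terminating chase.
These papers are the closest in method.
They branch over all orders and completions of a database, and observe that collapsed orders are harmless for homomorphism-closed queries.
Lemma~\ref{lem:game} adapts this idea.
Existential rules can create new elements to use as memory.
Here memory comes from higher types, which yields a syntactic class for each level $\EXP{k}$, and Theorem~\ref{thm:main} also covers function symbols and infinite models.

\para{Preservation theorems}
On finite structures, the {\L}o\'s--Tarski theorem fails for first-order logic~\cite{Tait}, while the homomorphism preservation theorem holds~\cite{Rossman}.
Ordinary Datalog misses some monotone polynomial-time queries~\cite{ACY}, and even some homomorphism-preserved queries of least fixed-point logic~\cite{DK}.
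Corollary~\ref{cor:datalog} shows that these gaps close from second order on.

\para{Finite descriptions of theories}
The padding of an enumeration in Theorems~\ref{thm:main} and~\ref{thm:fo} goes back to Craig~\cite{Craig}.
Theorem~\ref{thm:fo} is a counterpart of the results in~\cite{Kleene,CraigVaught,Vaught,Visser}, with a grammar in place of extra predicates or a schema.
Kfoury, Tiuryn and Urzyczyn~\cite{KTU} study the power of finitely typed recursive programs over arbitrary structures, a setting close to that of Theorem~\ref{thm:ground}.

\section{Conclusions and future work}\label{sec:conclusions}

Once schemes can bind variables, their expressive power has a description that does not mention grammars.
In the existential and universal fragments, the order of a scheme measures only the complexity of its finite models.
In full first-order logic, order one already yields every recursively axiomatizable theory.

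Two questions remain.
The first is whether some natural fragment between $\EFO$ and $\FO$ captures all of $\EXP{k}$ on unordered finite models; existential sentences give only the extension-preserved queries, and full $\FO$ gives undecidable ones.
The second is to determine the least order needed for a ground theory.
For finite models in $\EXP{k}$ but in no lower class of the hierarchy, Theorem~\ref{thm:ground} and the upper bound of~\cite{JM} leave the two possibilities $k$ and $k+1$.

\begin{thebibliography}{99}\small
\bibitem{ACY} F. Afrati, S. Cosmadakis, and M. Yannakakis. On Datalog vs.\ polynomial time. \emph{J. Comput. Syst. Sci.} 51, 1995.
\bibitem{BCKRT} C. Bourgaux, D. Carral, M. Kr\"otzsch, S. Rudolph, and M. Thomazo. Capturing homomorphism-closed decidable queries with existential rules. \emph{KR}, 2021. arXiv:2107.07811.
\bibitem{CKNR} A. Charalambidis, B. Kostopoulos, C. Nomikos, and P. Rondogiannis. The power of negation in higher-order Datalog. arXiv:2507.20251, 2025.
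\bibitem{CKR} A. Charalambidis, B. Kostopoulos, and P. Rondogiannis. From time to space: the impact of linearity in higher-order Datalog. arXiv:2606.02394, 2026.
\bibitem{CNR} A. Charalambidis, C. Nomikos, and P. Rondogiannis. The expressive power of higher-order Datalog. \emph{Theory Pract. Log. Program.} 19, 2019. arXiv:1907.09820.
\bibitem{CM} P. Clairambault and A. Murawski. B\"ohm trees as higher-order recursive schemes. \emph{FSTTCS}, 2013.
\bibitem{Craig} W. Craig. On axiomatizability within a system. \emph{J. Symb. Log.} 18, 1953.
\bibitem{CraigVaught} W. Craig and R. Vaught. Finite axiomatizability using additional predicates. \emph{J. Symb. Log.} 23, 1958.
\bibitem{Dawar} A. Dawar. A restricted second order logic for finite structures. \emph{Inf. Comput.} 143, 1998.
\bibitem{DK} A. Dawar and S. Kreutzer. On Datalog vs.\ LFP. \emph{ICALP}, 2008.
\bibitem{FM} C. Freire and A. T. Martins. The descriptive complexity of the deterministic exponential time hierarchy. \emph{Electron. Notes Theor. Comput. Sci.} 269, 2011.
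\bibitem{JM} Z. Jin and U. Mathur. Higher-order generation of first-order theories. arXiv:2611.34714, 2026.
\bibitem{Jones} N. Jones. The expressive power of higher-order types or, life without CONS. \emph{J. Funct. Program.} 11, 2001.
\bibitem{KTU} A. Kfoury, J. Tiuryn, and P. Urzyczyn. On the expressive power of finitely typed and universally polymorphic recursive procedures. \emph{Theor. Comput. Sci.} 93, 1992.
\bibitem{Kleene} S. Kleene. Finite axiomatizability of theories in the predicate calculus using additional predicate symbols. \emph{Mem. Amer. Math. Soc.} 10, 1952.
\bibitem{MMV} U. Mathur, D. Mestel, and M. Viswanathan. The decision problem for regular first order theories. \emph{Proc. ACM Program. Lang.} 9 (POPL), 2025.
\bibitem{Rossman} B. Rossman. Homomorphism preservation theorems. \emph{J. ACM} 55, 2008.
\bibitem{RT} S. Rudolph and M. Thomazo. Characterization of the expressivity of existential rule queries. \emph{IJCAI}, 2015.
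\bibitem{Tait} W. Tait. A counterexample to a conjecture of Scott and Suppes. \emph{J. Symb. Log.} 24, 1959.
\bibitem{Vaught} R. Vaught. Axiomatizability by a schema. \emph{J. Symb. Log.} 32, 1967.
\bibitem{Visser} A. Visser. Vaught's theorem on axiomatizability by a scheme. \emph{Bull. Symb. Log.} 18, 2012.
\end{thebibliography}

\appendix

\section{Proofs for model checking}\label{app:mc}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
  Fix a model $\cM$ with $n$ elements, and use them as constants.
  A disjunction generates a formula only if both disjuncts do, so we need three values $-1<0<1$.
  For a closed body $B$, let $\val(B)=-1$ if $B$ generates nothing.
  Otherwise let $\val(B)$ be the largest truth value of a sentence that $B$ generates.
  The definition of $\Downarrow$ and the substitution property give
  \begin{align*}
    \val(B\land B')&=\min\{\val(B),\val(B')\},&\val(B\lor B')&=\val(B)\sqcup\val(B'),\\
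    \val(\exists x.B)&=\max_a\val(B[a/x]),&\val(F\,\bar a)&=\max_{F\bar u\to B}\val(B[\bar a/\bar u]).
  \end{align*}
  Here $p\sqcup q$ is $-1$ if either argument is $-1$, and is $\max\{p,q\}$ otherwise.
  An empty maximum is $-1$.
  All these operations are monotone.

  \para{Interpretation}
  Interpret $\iota$ by the universe with the discrete order, $o$ by $\{-1,0,1\}$, and arrow types by monotone functions ordered pointwise.
  Interpret literals, $\top$ and $\bot$ by their truth values, and the remaining constructs by the operations above.
  The rules define a monotone operator on interpretations of the nonterminals.
  Let $|B|_\nu$ be the value of $B$ at its least fixed point, under an assignment $\nu$.
  We claim that $|S|=\val(S)$.

  If $B\Downarrow\varphi$, then for every $\nu$ the value $|B|_\nu$ is at least the truth value of $\varphi$ under $\nu$.
  This follows by induction on the derivation.
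  For a call we use the fixed-point equation, and for a disjunction we use that both values are at least $0$.
  Hence $|S|\geq\val(S)$.

  For the other inequality, define a relation $\lhd$ between values and closed arguments.
  At type $\iota$, put $a\lhd t$ if $t$ has value $a$.
  At type $o$, put $p\lhd E$ if $p\leq\val(E)$.
  At arrow types, put $F\lhd E$ if $F(d)\lhd E\,E'$ whenever $d\lhd E'$.
  The least element of each predicate type is related to every expression of that type.

  Suppose that an interpretation relates each nonterminal to itself, and that the values of the parameters are related to closed arguments.
  By induction on bodies, using the displayed equations and monotonicity, the value of a body is at most $\val$ of the corresponding instance.
  The next iterate of the operator therefore also relates each nonterminal to itself.
  The domains are finite, so the least fixed point is one of these iterates.
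  Thus $|S|\leq\val(S)$.

  \para{Complexity}
  By induction on types, a predicate type of order $j$ has at most $\exp_{j+1}(n^{O(1)})$ elements.
  The predicate arguments of nonterminals have order less than $k$, so their values can be enumerated in time $\exp_k(n^{O(1)})$.
  The tables of all nonterminals have $\exp_k(n^{O(1)})$ entries, and each entry increases at most twice.
  A body is evaluated by looking up entries and subtables.
  The least fixed point is therefore computed in time $\exp_k(n^{O(1)})$, and $\cM\vDash\bigvee G$ if and only if $|S|=1$.
\end{proof}

\section{Proofs for descriptive complexity}\label{app:run}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
  Every nonterminal below takes the table $T$ as additional leading arguments, which we omit.
  We assume that $T$ lists $D=\{d_1,\ldots,d_n\}$.

  \para{The machine}
  Let $q\geq1$ bound the arities in $\rho$, and put $\Sigma=\{0,1\}^\rho$.
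  Encode $\cC$ by the word $w$ of length $n^q$ whose positions are the $q$-tuples in lexicographic order.
  The letter at a tuple records, for each $R$, whether $R$ holds of the initial segment of that tuple of the appropriate length.
  Fix a deterministic one-tape machine that decides from $w$ whether $\cC\in\cK$, within $\exp_k(n^{O(1)})$ steps for $n\geq2$.

  There are a finite alphabet $\Delta\supseteq\Sigma\cup\{\Box\}$, a set $\mathit{Acc}\subseteq\Delta$, and a map $\delta:\Delta^3\to\Delta$ with $\delta(\Box,\Box,\Box)=\Box$, that simulate the machine as follows.
  Let $c(0,p)$ be the letter of $w$ at position $p$ for $0\leq p<n^q$, and $\Box$ for all other integers $p$.
  Put
  \[
    c(t+1,p)=\delta\bigl(c(t,p-2),c(t,p-1),c(t,p)\bigr).
  \]
  The first step turns input letters into tape symbols and places the head on the leftmost one.
  For $t\geq1$, row $t$ is the configuration at time $t-1$, shifted $t$ cells to the right.
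  Thus $c(t,p)=\Box$ for $p<0$, and the machine accepts if and only if some $c(t,p)$ belongs to $\mathit{Acc}$.
  Choose $r\geq q$ so large that, for $n\geq2$, an accepting run has such a cell with $t,p<\exp_k(n^r)$.

  \para{Counters}
  A counter of level $i$ represents a number less than $N_i=\exp_i(n^r)$.
  At level $0$, a tuple in $D^r$ represents its lexicographic rank.
  At level $i+1$, a counter is a pair $X=(X^0,X^1)$ of predicates on counters of level $i$.
  It represents $m$ if, for every representation $x$ of every $j<N_i$, the call $X^b\,x$ is true exactly when binary digit $j$ of $m$ is $b$.
  The components of a counter of level $i+1$ have order $i$.

  At each level we define an argument $\mathit{top}_i$, a body $\mathit{Zero}_i(x)$, and a context $\dec yx B$, with the following properties whenever $x$ represents $m$.
  \begin{itemize}
    \item $\mathit{top}_i$ represents $N_i-1$.
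    \item $\mathit{Zero}_i(x)$ is true if and only if $m=0$.
    \item If $m=0$, then $\dec yx B$ is not true.
    If $m>0$, it is true exactly when $B[x^-/y]$ is true, for a representation $x^-$ of $m-1$ that depends only on $x$.
  \end{itemize}

  At level $0$, put $\mathit{top}_0=(l,\ldots,l)$ and $\mathit{Zero}_0(\bar x)=\bigwedge_jx_j=f$.
  Let $\dec{\bar y}{\bar x}B$ be $\exists\bar y.\,\nt{Lex}\,\bar y\,\bar x\land B$, where for each $1\leq j\leq r$ we have the rule
  \[
    \nt{Lex}\,\bar y\,\bar x\to\textstyle\bigwedge_{h<j}y_h=x_h\ \land\ N\,y_j\,x_j\ \land\ \bigwedge_{h>j}(y_h=l\land x_h=f).
  \]
  The three properties follow because $T$ lists $D$.

  For level $i+1$, let $x,y$ be counters of level $i$, and add fresh nonterminals with the rules
  \begin{align*}
    \nt{Yes}\,x&\to\top,\\
    \nt{Clear}\,X\,x&\to\mathit{Zero}_i(x)\ \mid\ \dec yx(X^0\,y\land\nt{Clear}\,X\,y),\\
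    \nt{Set}\,X\,x&\to\dec yx X^1\,y\ \mid\ \dec yx\nt{Set}\,X\,y,\\
    \nt{Pos}\,X&\to X^1\,\mathit{top}_i\ \mid\ \nt{Set}\,X\,\mathit{top}_i,\\
    \nt{Dec}^b\,X\,x&\to X^b\,x\land\nt{Set}\,X\,x\ \mid\ X^{1-b}\,x\land\nt{Clear}\,X\,x .
  \end{align*}
  Let $\nt{No}$ have the type of $\nt{Yes}$ and no rules, and define
  \begin{align*}
    \mathit{top}_{i+1}&=(\nt{No},\nt{Yes}),\\
    \mathit{Zero}_{i+1}(X)&=X^0\,\mathit{top}_i\land\nt{Clear}\,X\,\mathit{top}_i,\\
    \dec YX B&=\nt{Pos}\,X\land B[\nt{Dec}^0X/Y^0,\ \nt{Dec}^1X/Y^1].
  \end{align*}
  Suppose that $X$ represents $m$ and $x$ represents $j$.
  By induction on $j$, the call $\nt{Clear}\,X\,x$ is true exactly when all digits of $m$ below $j$ are $0$, and $\nt{Set}\,X\,x$ exactly when one of them is $1$.
  So $\nt{Pos}\,X$ is true exactly when $m>0$.
  Subtracting one from such an $m$ preserves digit $j$ if a lower digit is $1$, and flips it otherwise.
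  Hence $(\nt{Dec}^0X,\nt{Dec}^1X)$ represents $m-1$, and the three properties hold at level $i+1$.

  \para{Reading the input}
  From now on $t,p$ are counters of level $k$, and $\bar x$ is a counter of level $0$.
  For $a\in\Sigma$, add
  \begin{align*}
    \nt{Same}\,p\,\bar x&\to\mathit{Zero}_k(p)\land\mathit{Zero}_0(\bar x)\ \mid\ \dec{p'}p\dec{\bar x'}{\bar x}\nt{Same}\,p'\,\bar x',\\
    \nt{Above}\,p\,\bar x&\to\dec{p'}p\mathit{Zero}_0(\bar x)\ \mid\ \dec{p'}p\dec{\bar x'}{\bar x}\nt{Above}\,p'\,\bar x',\\
    \nt{Read}_a\,p\,\bar x&\to\nt{Same}\,p\,\bar x\land\textstyle\bigwedge_{R}P_R^{a_R}\,\bar x_R\ \mid\ \dec{\bar x'}{\bar x}\nt{Read}_a\,p\,\bar x'.
  \end{align*}
  Here $\bar x_R$ is the initial segment of $(x_{r-q+1},\ldots,x_r)$ whose length is the arity of $R$.
  By induction on the value of $\bar x$, the first two nonterminals test whether the value of $p$ is equal to, or greater than, that of $\bar x$.

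  Let $\bar e$ consist of $r-q$ copies of $f$ followed by $q$ copies of $l$.
  It represents $n^q-1$, the last input position.
  If $T$ is sound for $\cC$ and $\nt{Read}_a\,p\,\bar e$ is true, then $p$ is an input position carrying $a$.
  If $T$ is exact, the converse also holds.

  \para{Running the machine}
  For $a\in\Sigma$, $\alpha,\beta,\gamma\in\Delta$ and $j\in\{0,1\}$, add
  \begin{align*}
    \nt{Cell}^0_a\,t\,p&\to\mathit{Zero}_k(t)\land\nt{Read}_a\,p\,\bar e,\\
    \nt{Cell}^0_\Box\,t\,p&\to\mathit{Zero}_k(t)\land\nt{Above}\,p\,\bar e,\\
    \nt{Cell}^0_{\delta(\alpha,\beta,\gamma)}\,t\,p&\to\dec{t'}t\bigl(\nt{Cell}^2_\alpha\,t'\,p\land\nt{Cell}^1_\beta\,t'\,p\land\nt{Cell}^0_\gamma\,t'\,p\bigr),\\
    \nt{Cell}^{j+1}_\gamma\,t\,p&\to\dec{p'}p\nt{Cell}^j_\gamma\,t\,p',\\
    \nt{Cell}^{j+1}_\Box\,t\,p&\to\mathit{Zero}_k(p).
  \end{align*}
  Induction on the value of $t$, and then on $j\in\{0,1,2\}$, shows the following.
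  If $T$ is sound for $\cC$ and $\nt{Cell}^j_\gamma\,t\,p$ is true, then $c(t,p-j)=\gamma$.
  If $T$ is exact, the converse also holds.

  Finally, add
  \begin{align*}
    \nt{Seek}\,t\,p&\to\nt{Cell}^0_\gamma\,t\,p\qquad(\gamma\in\mathit{Acc}),\\
    \nt{Seek}\,t\,p&\to\dec{t'}t\nt{Seek}\,t'\,p\ \mid\ \dec{p'}p\nt{Seek}\,t\,p',\\
    \nt{Run}&\to\nt{Seek}\,\mathit{top}_k\,\mathit{top}_k .
  \end{align*}
  For each letter $a$ that encodes a one-element member of $\cK$, add also
  \[
    \nt{Run}\to f=l\land\textstyle\bigwedge_RP_R^{a_R}\,f\cdots f .
  \]
  If $T$ is sound for $\cC$, a proof of $\nt{Run}$ either exhibits an accepting cell or identifies $\cC$ as a one-element member of $\cK$.
  If $T$ is exact and $\cC\in\cK$, the choice of $r$ gives a proof when $n\geq2$, and the last rule gives one when $n=1$.

  All rules are Horn, and their only literals are equalities between variables.
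  Their predicate parameters are table entries, of order $0$, and components of counters of level at most $k$, of order at most $k-1$.
  Since $k\geq1$, every nonterminal has order at most $k$.
\end{proof}

\end{document}
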